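\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{[#1]}
\newcommand{\eA}{\varepsilon_{\mathrm A}}

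\title[A short proof of the KAM theorem under a Dini condition]{A short proof of the KAM theorem\\ for $C^{2n}$ perturbations satisfying a Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paulusch has recently shown that an invariant torus of a non-degenerate integrable Hamiltonian system with $n$ degrees of freedom, whose frequency has Diophantine exponent $n-1$, survives small $C^{2n}$ perturbations whose pure derivatives of order $2n$ are Dini continuous. The perturbed torus is a $C^1$ Lagrangian graph, and its flow is $C^1$ conjugate to a linear one. We give a short and self-contained proof. It uses no analytic KAM theorem, no canonical transformations and no rapid convergence. Instead we correct the parametrization of the torus once on each scale, by solving two linear equations with constant coefficients. Proofs of the small divisor estimate and of the approximation theorem are included.
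\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $n\ge2$. We study the equations
\begin{equation}\label{eq:hamsys}
  \dot x=H_y(x,y),\qquad \dot y=-H_x(x,y)
\end{equation}
for angles $x\in\R^n$, taken modulo $2\pi$, and actions $y\in\R^n$, with a Hamiltonian
\begin{equation}\label{eq:H}
  H(x,y)=a+\langle\omega,y\rangle+\tfrac12\langle y,Cy\rangle+h(x,y).
\end{equation}
Here $a$ is a real number, the real matrix $C$ is symmetric and invertible, and $\omega\in\R^n$ is \emph{Diophantine} with exponent $\tau=n-1$: for some $\gamma>0$,
\begin{equation}\label{eq:dioph}
  \abs{\langle k,\omega\rangle}\ge\gamma\abs k^{-\tau}\qquad(k\in\Z^n\setminus\{0\}),
\end{equation}
where $\abs k=\max_j\abs{k_j}$. Without the perturbation $h$, the solutions $(x_0+\omega t,0)$ fill an invariant torus. The problem, which goes back to Kolmogorov \cite{Kolmogorov54}, is to find a torus with the same frequency when $h$ is small, assuming as little smoothness as possible.

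\subsection{What is known, and how is it proved?}
Building on an idea of Moser \cite{Moser70}, P\"oschel \cite{Poschel80} solved the problem for $h\in C^\ell$ with $\ell>2n$. Salamon \cite{Salamon04} treated $\tau>n-1$ and $\ell>2\tau+2$, and Tong and Li \cite{TongLi} extended his result to general moduli of continuity. By the examples of Cheng and Wang \cite{ChengWang13}, smallness in $C^\ell$ does not suffice if $\ell<2n$. At the threshold $\ell=2n$, Albrecht \cite{Albrecht07} obtained a continuous torus under a Dini condition. The same author, now publishing as Paulusch, showed in \cite{PauluschC1} that the torus and its parametrization are of class $C^1$, and in \cite{PauluschCn} that the torus is a graph of class $C^n$.

The proofs in \cite{PauluschC1,PauluschCn} consist of two nested iterations. The inner one is a Newton scheme for canonical transformations. It yields an analytic KAM theorem, with bounds for the quadratic part and the cubic remainder of the transformed Hamiltonian. The outer one applies this theorem to a sequence of analytic approximations of $H$. R\"ussmann's small divisor estimate and an approximation theorem are quoted from the literature.

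\subsection{Result}
We give a new proof of the following theorem, which is \cite[Theorem~A]{PauluschC1}. Throughout, \emph{periodic} means $2\pi$-periodic in every variable, and $z=(x,y)$.

\begin{mainthm}[Paulusch]\label{thm:main}
Let $H$, $C$ and $\omega$ be as above, with a periodic function $h\in C^{2n}(\R^{2n})$. Denote by $K_j$ the modulus of continuity of $\partial^{2n}h/\partial z_j^{2n}$, put $K:=K_1+\dots+K_{2n}$, and assume that
\begin{equation}\label{eq:dini}
  \int_0^1\frac{K(\delta)}{\delta}\,d\delta<\infty .
\end{equation}
There is $\eA>0$, determined by $n$, $\gamma$, $C$ and $K$ alone, such that $\sup\abs h\le\eA$ implies the existence of a $C^1$ diffeomorphism $X$ of $\R^n$ and a $C^1$ map $Y\colon\R^n\to\R^n$, with $X-\id$ and $Y$ periodic, which have the following properties.
\begin{enumerate}
\item All curves $t\mapsto(X,Y)(\xi_0+\omega t)$, $\xi_0\in\R^n$, solve \eqref{eq:hamsys}.
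\item The map $Y\circ X^{-1}$ is periodic and is the gradient of a function $\Phi\in C^2(\R^n)$. The graph of $\nabla\Phi$ is an invariant $C^1$ torus, $H$ is constant on it, and each of its orbits is dense in it.
\end{enumerate}
\end{mainthm}

Our proof has a single iteration, whose step is Lemma~\ref{lem:step}. Only textbook analysis is used without proof. The $C^n$ regularity of the graph found in \cite{PauluschCn} follows in a few more lines (Remark~\ref{rem:Cn}).

\subsection{Idea of the proof}
A Lagrangian torus $Z=(X,Y)$ has property (1) as soon as
\begin{equation}\label{eq:two}
  H\circ Z=\text{const}\qquad\text{and}\qquad H_y\circ Z=\partial_\omega X ,
\end{equation}
where $\partial_\omega$ is the derivative in the direction $\omega$. On a complex strip of width $r$ we measure the error in the first equation in units of $r^{2n}$, and the error in the second in units of $r^n$. We call the sum the \emph{defect}. The first error is reduced by moving the torus in the $y$-direction, and the second by changing its parametrization. If the Hamiltonian is analytic, this halves the defect while $r$ is replaced by $r/6$. We therefore write $h$ as a series of trigonometric polynomials, one for each scale $r_k=6^{-k}r_0$, and add one term before each correction. The defects then satisfy
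\[
  \vartheta_k\le\tfrac12\vartheta_{k-1}+cK(r_{k-1}).
\]
By \eqref{eq:dini} they are summable, and since $\vartheta_k$ controls the $C^1$ size of the $k$-th correction, the tori converge in $C^1$.

Two things make the argument short. The Hamiltonian is never transformed, so there is no normal form to maintain. And since the factor $\frac12$ is all we need, the linear equations may be written with the fixed matrix $C$ in place of the true torsion of the torus.

The ingredients have predecessors, and our contribution is their combination. The two linear equations are those of Kolmogorov \cite{Kolmogorov54}, and analytic smoothing is due to Moser \cite{Moser70}. The two errors and their weights correspond to the smallness hypotheses of Salamon's analytic theorem \cite[Theorem~1]{Salamon04}. Working with the parametrization instead of canonical transformations is the method of \cite{SalamonZehnder89,LGJV05}; for variants of it which are closer to our correction see Villanueva \cite{Villanueva17} and Figueras and Haro \cite{FiguerasHaro}. Slowly convergent KAM schemes go back to R\"ussmann \cite{Russmann10}. One step per smoothing scale is used, with canonical transformations and for $\ell>2\tau+2$, by Bounemoura \cite{Bounemoura20} and Koudjinan \cite{Koudjinan20}. The closest model for our summation of the defects is P\"oschel's proof \cite{Poschel21} for vector fields on the torus at the critical regularity.

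\subsection{Organization}
In Section~\ref{sec:tools} we prove three classical estimates. Section~\ref{sec:step} describes the correction of a torus on one scale, and Section~\ref{sec:proof} iterates it.

\section{Notation and auxiliary results}\label{sec:tools}

\subsection{Norms and domains}
Vectors carry the maximum norm and matrices the induced operator norm, so that $\abs{A^T}\le n\abs A$ for $n\times n$ matrices. We write $\langle z,w\rangle=\sum_jz_jw_j$, $E$ for the unit matrix, $DF$ for the Jacobian of $F$, and $\partial_\omega F=DF\,\omega$. The letter $c$ stands for various positive constants determined by $n$, $\gamma$ and $C$.

Let $S(\rho)\subset\C^n$ and $S'(\rho)\subset\C^{2n}$ be the strips $\{\abs{\im z}<\rho\}$. We denote by $\abs F_\rho$ the supremum of $\abs F$ over the strip of the appropriate dimension, and by $\norm F$ its supremum over the real points. A function is called \emph{real} if it takes real values at real points. $P(\rho)$ is the set of all bounded, analytic, periodic, real functions on $S(\rho)$, with scalar, vector or matrix values, and $\mean F$ is the average of $F$ over $[0,2\pi]^n$. For an analytic map $F$ on a strip, Cauchy's estimate and the mean value inequality read
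\begin{equation}\label{eq:cauchy}
  \abs{DF}_{\rho-r}\le r^{-1}\abs F_\rho,\qquad\abs{F(z)-F(z')}\le\abs{DF}_\rho\abs{z-z'} .
\end{equation}
If $F$ is real, the choice $z'=\re z$ gives
\begin{equation}\label{eq:im}
  \abs{\im F(z)}\le\abs{DF}_\rho\abs{\im z}.
\end{equation}

\subsection{R\"ussmann's estimate}
The next lemma and the method of its proof are due to R\"ussmann \cite{Russmann75}.

\begin{lemma}\label{lem:russmann}
Let $0<r<\rho$ and $w\in P(\rho)$ with $\mean w=0$. Then $\partial_\omega u=w$ has a solution $u\in P(\rho-r)$ with $\abs u_{\rho-r}\le c\,r^{1-n}\abs w_\rho$.
\end{lemma}

\begin{proof}
We may assume that $w$ is scalar. Let $w_k$ be its Fourier coefficients, and $\abs k_1=\sum_j\abs{k_j}$. Bessel's inequality for $w(\cdot+i\sigma)$ gives $\sum_k\abs{w_k}^2e^{-2\langle k,\sigma\rangle}\le\abs w_\rho^2$ for real $\sigma$ with $\abs\sigma<\rho$. Letting $\sigma$ tend to the $2^n$ points $(\pm\rho,\dots,\pm\rho)$ and adding, we get $\sum_k\abs{w_k}^2e^{2\rho\abs k_1}\le2^n\abs w_\rho^2$. By the Cauchy--Schwarz inequality, the series $u(\xi):=\sum_{k\ne0}w_ke^{i\langle k,\xi\rangle}/(i\langle k,\omega\rangle)$ is majorized on $S(\rho-r)$ by
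\[
  \sum_{k\ne0}\frac{\abs{w_k}\,e^{(\rho-r)\abs k_1}}{\abs{\langle k,\omega\rangle}}\le2^{n/2}\abs w_\rho\,\Sigma^{1/2},\qquad\Sigma:=\sum_{k\ne0}\frac{e^{-2r\abs k}}{\langle k,\omega\rangle^2}.
\]
For $N>0$, the numbers $\langle k,\omega\rangle$ with $\abs k\le N$ include $0$, and by \eqref{eq:dioph} their mutual distances are at least $\gamma(2N)^{-\tau}$. Hence
\[
  A(N):=\sum_{0<\abs k\le N}\langle k,\omega\rangle^{-2}\le2\sum_{j\ge1}\frac{(2N)^{2\tau}}{\gamma^2j^2}\le\frac{4(2N)^{2\tau}}{\gamma^2}.
\]
Since $e^{-2r\abs k}=\int_{2r\abs k}^\infty e^{-t}\,dt$, we obtain $\Sigma=\int_0^\infty A\bigl(\frac t{2r}\bigr)e^{-t}\,dt\le c\,r^{-2\tau}$. Thus the series converges uniformly, and its sum has the required properties.
\end{proof}

\subsection{Trigonometric approximation}
A trigonometric polynomial has \emph{degree at most $N$} if it contains only frequencies with $\abs k\le N$. We need the classical inequalities of Bernstein and Jackson; compare \cite{Achieser67}.

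\begin{lemma}\label{lem:bernstein}
A trigonometric polynomial $g$ on $\R^{2n}$ of degree at most $N$ satisfies $\abs g_\rho\le e^{2nN\rho}\norm g$.
\end{lemma}

\begin{proof}
We may take $N$ to be an integer. In one variable, $e^{\pm iNz}g(z)$ is a polynomial in $e^{\pm iz}$, so the maximum principle on the unit disc gives $\abs{g(z)}\le e^{N\abs{\im z}}\norm g$. Apply this to the $2n$ variables in turn.
\end{proof}

\begin{lemma}\label{lem:jackson}
Let $h$ and $K$ be as in Theorem~\ref{thm:main}. For every $r>0$ there is a real trigonometric polynomial $g$ of degree at most $1/r$ with $\norm{h-g}\le c\,r^{2n}K(r)$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi\colon\R\to\R$ which equals $1$ near $0$ and vanishes outside $[-1,1]$. It is the Fourier transform of a real Schwartz function $\psi$, and we have $\int\psi(t)\,dt=1$ and $\int t^l\psi(t)\,dt=0$ for $l\ge1$. With the unit vectors $\mathbf e_j$ put
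\[
  T_jF(z):=\int_\R F(z+rt\,\mathbf e_j)\,\psi(t)\,dt .
\]
Then $\norm{T_jF}\le c\norm F$, and $T_j$ multiplies the $k$-th Fourier coefficient by $\chi(rk_j)$. So $g:=T_1\cdots T_{2n}h$ is a real trigonometric polynomial of degree at most $1/r$.

The function $t\mapsto h(z+rt\,\mathbf e_j)$ differs from its Taylor polynomial of degree $2n$ at $t=0$ by at most $\abs{rt}^{2n}K_j(r\abs t)\le\abs{rt}^{2n}(1+\abs t)K_j(r)$, because a modulus of continuity is increasing and subadditive. The integral of this polynomial against $\psi$ is $h(z)$. Hence $\norm{h-T_jh}\le c\,r^{2n}K_j(r)$, and the lemma follows from $h-g=\sum_jT_1\cdots T_{j-1}(h-T_jh)$.
\end{proof}

\section{The halving lemma}\label{sec:step}

\subsection{Statement}
In this section $G(x,y)$ is a real entire function on $\C^{2n}$ which is periodic in $x$. We denote the unperturbed torus by $Z_0(\xi):=(\xi,0)$.

\begin{definition}
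A \emph{Lagrangian torus of width $\rho$} is a map $Z=(X,Y)\colon S(\rho)\to\C^{2n}$ such that $Z-Z_0$ and $DZ$ belong to $P(\rho)$ and the form $\langle Y,dX\rangle=\sum_jY_j\,dX_j$ is closed. The last condition says that $DX^TDY$ is symmetric. The \emph{errors} of $Z$ with respect to $G$ are
\[
  f:=G\circ Z-\mean{G\circ Z},\qquad v:=G_y\circ Z-\partial_\omega X .
\]
They belong to $P(\rho)$, and the \emph{defect} of $Z$ is
\[
  d_\rho(G,Z):=\rho^{-2n}\abs f_\rho+\rho^{-n}\abs v_\rho .
\]
\end{definition}

\begin{lemma}[Halving lemma]\label{lem:step}
There are $\kappa\in(0,\frac12]$ and $c_1\ge1$, determined by $n$, $\gamma$ and $C$, for which the following holds. If $0<r\le1$, if $Z$ is a Lagrangian torus of width $6r$, and if
\begin{equation}\label{eq:hyp}
  \abs{G_{yy}-C}_{10r}\le\kappa,\qquad\abs{DZ-DZ_0}_{6r}\le\kappa,\qquad\vartheta:=d_{6r}(G,Z)\le\kappa,
\end{equation}
then there is a Lagrangian torus $Z_+$ of width $r$ with
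\begin{equation}\label{eq:concl}
  \abs{Z_+-Z}_r+\abs{DZ_+-DZ}_r\le c_1\vartheta,\qquad d_r(G,Z_+)\le\tfrac12\vartheta .
\end{equation}
\end{lemma}

The rest of this section is the proof. The constants $c$ in it are independent of $\kappa\in(0,\frac12]$, and we shall choose $\kappa$ subject to finitely many conditions of the form $c\kappa\le1$. Put $s:=r^n\le r$, so that
\[
  \abs f_{6r}\le c\vartheta s^2,\qquad\abs v_{6r}\le c\vartheta s .
\]
Since $\abs{DZ}_{6r}\le\frac32$, the map $Z$ sends $S(6r)$ into $S'(9r)$ by \eqref{eq:im}. Since $\abs{DX-E}_{6r}\le\kappa$, the matrix $B:=(DX^T)^{-1}$ exists and satisfies $\abs{B-E}_{6r}\le2n\kappa$.

\subsection{The linear equations}
With $\lambda:=-C^{-1}\mean v\in\R^n$ we define $U$, $p$, $w$ and $V$, in this order, by
\begin{equation}\label{eq:lin}
  \partial_\omega U=-f,\qquad p:=\lambda+\nabla U,\qquad w:=v+Cp,\qquad\partial_\omega V=w,
\end{equation}
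and we put $\eta:=Bp$. Both differential equations are solved by Lemma~\ref{lem:russmann}, which applies because $\mean f=0$ and $\mean w=\mean v+C\lambda=0$. That lemma gives $\abs U_{5r}\le c\vartheta rs$. Cauchy's estimate and a second use of the lemma then give
\begin{equation}\label{eq:sizes}
  \abs p_{4r}+\abs w_{4r}+\abs\eta_{4r}\le c\vartheta s,\qquad\abs V_{3r}\le c\vartheta r .
\end{equation}
As $\vartheta\le\kappa$, we have $\abs\eta_{4r}\le r$ and $\abs V_{3r}\le r$ if $\kappa$ is small. Then $\phi:=\id+V$ maps $S(2r)$ into $S(3r)$, and $(X,Y+t\eta)$ maps $S(4r)$ into $S'(10r)$ for $0\le t\le1$. In particular,
\begin{equation}\label{eq:Q}
  Q_t:=G_{yy}(X,Y+t\eta)\qquad\text{satisfies}\qquad\abs{Q_t-C}_{4r}\le\kappa .
\end{equation}

\subsection{The new torus}
We first displace $Z$ and then change its parameter:
\begin{equation}\label{eq:new}
  \tilde Z:=(X,Y+\eta),\qquad Z_+=(X_+,Y_+):=\tilde Z\circ\phi .
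\end{equation}
Then $Z_+-Z_0\in P(2r)$. The form $\langle\eta,dX\rangle=\langle p,d\xi\rangle=d(\langle\lambda,\xi\rangle+U)$ is closed. Hence $\langle Y+\eta,dX\rangle$ is closed, and so is its pull-back $\langle Y_+,dX_+\rangle$ under $\phi$. Thus $Z_+$ is a Lagrangian torus of width $r$. By \eqref{eq:cauchy} and \eqref{eq:sizes},
\[
  \abs{Z_+-Z}_{2r}\le\abs{Z\circ\phi-Z}_{2r}+\abs\eta_{3r}\le\tfrac32\abs V_{2r}+\abs\eta_{3r}\le c\vartheta r ,
\]
and Cauchy's estimate yields the first inequality in \eqref{eq:concl}.

\subsection{The new defect}
Let $f_+$ and $v_+$ be the errors of $Z_+$ with respect to $G$.

\emph{The first error.} From $G_y\circ Z=DX\,\omega+v$, $DX^T\eta=p$ and \eqref{eq:lin} we get
\[
  \langle G_y\circ Z,\eta\rangle=\langle\omega,p\rangle+\langle v,\eta\rangle=\langle\omega,\lambda\rangle-f+\langle v,\eta\rangle .
\]
Therefore $f$ cancels in Taylor's formula:
\[
  G\circ\tilde Z=\mean{G\circ Z}+\langle\omega,\lambda\rangle+\langle v,\eta\rangle+\int_0^1(1-t)\langle\eta,Q_t\eta\rangle\,dt .
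\]
The first two terms on the right are constants, and the last two are bounded by $c\vartheta^2s^2$ on $S(4r)$. So $G\circ Z_+=G\circ\tilde Z\circ\phi$ differs from a constant by at most $c\vartheta^2s^2$ on $S(2r)$. Subtracting the average, we find
\begin{equation}\label{eq:fplus}
  \abs{f_+}_{2r}\le c\vartheta^2s^2 .
\end{equation}

\emph{The second error.} Since $\eta=Bp$ and $w=v+Cp$, we have
\[
  G_y\circ\tilde Z=G_y\circ Z+\int_0^1Q_t\eta\,dt=\partial_\omega X+w+R,\qquad R:=\int_0^1(Q_tB-C)p\,dt .
\]
The chain rule and $\partial_\omega\phi=\omega+w$ give $\partial_\omega X_+=(\partial_\omega X)\circ\phi+(DX\circ\phi)w$. Hence
\[
  v_+=R\circ\phi+(E-DX\circ\phi)w+(w\circ\phi-w).
\]
On $S(4r)$ we have $\abs{DX-E}\le\kappa$ and, by \eqref{eq:Q}, $\abs{Q_tB-C}\le c\kappa$. So the first two terms are bounded by $c\kappa\vartheta s$ on $S(2r)$. The third is bounded there by $\abs{Dw}_{3r}\abs V_{2r}\le c\vartheta^2s$, by \eqref{eq:cauchy} and \eqref{eq:sizes}. As $\vartheta\le\kappa$, this proves
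\begin{equation}\label{eq:vplus}
  \abs{v_+}_{2r}\le c\kappa\vartheta s .
\end{equation}

Together, \eqref{eq:fplus} and \eqref{eq:vplus} give $d_r(G,Z_+)\le c\kappa\vartheta$, which is at most $\frac12\vartheta$ if $\kappa$ is small. Lemma~\ref{lem:step} is proved.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The scales}
Let $r_k:=6^{-k}r_0$, where $r_0\in(0,\frac16]$ will be fixed in a moment. For $k\ge0$ let $h_k$ be the polynomial given by Lemma~\ref{lem:jackson} for $r=r_k$, and let $h_{-1}:=0$. We write $H_k$ for the Hamiltonian \eqref{eq:H} with $h_k$ in place of $h$, and put
\[
  g_k:=h_k-h_{k-1},\qquad b_k:=r_k^{-2n}\norm{g_k}\qquad(k\ge0).
\]
Since $g_k$ has degree at most $1/r_k$, Lemma~\ref{lem:bernstein} gives $\abs{g_k}_{4r_k}\le e^{8n}b_kr_k^{2n}$. We apply Cauchy's estimate twice and use $r_k\le1$. This gives a constant $c_2$, depending only on $n$, with
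\begin{equation}\label{eq:gk}
  2r_k^{-2n}\abs{g_k}_{2r_k}+r_k^{-n}\abs{\nabla g_k}_{2r_k}+\abs{(g_k)_{yy}}_{2r_k}\le c_2b_k .
\end{equation}
A Lagrangian torus $Z$ of width $r_k$ with $\abs{DZ-DZ_0}_{r_k}\le\kappa$ maps $S(r_k)$ into $S'(2r_k)$, by \eqref{eq:im}. For such a torus, \eqref{eq:gk} implies
\begin{equation}\label{eq:switch}
  d_{r_k}(H_k,Z)\le d_{r_k}(H_{k-1},Z)+c_2b_k .
\end{equation}

\subsection{The role of the Dini condition}
By Lemma~\ref{lem:jackson} we have $b_0\le r_0^{-2n}\norm h+cK(r_0)$, and $b_k\le cK(r_{k-1})$ for $k\ge1$. The monotonicity of $K$ gives $K(r_k)\log6\le\int_{r_k}^{6r_k}K(\delta)\,\delta^{-1}\,d\delta$, and therefore
\[
  \sum_{k\ge0}b_k\le r_0^{-2n}\norm h+c\int_0^{6r_0}\frac{K(\delta)}{\delta}\,d\delta .
\]
Let $\beta:=\kappa/(2c_1c_2)$. By \eqref{eq:dini} we can fix $r_0$ so that the last term is at most $\beta/2$. Then $\eA:=\beta r_0^{2n}/2$ is determined by $n$, $\gamma$, $C$ and $K$. From now on we assume $\norm h\le\eA$, so that
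\begin{equation}\label{eq:bsum}
  \sum_{k\ge0}b_k\le\beta .
\end{equation}

\subsection{The iteration}
\begin{proposition}\label{prop:iter}
There are Lagrangian tori $Z_k=(X_k,Y_k)$ of width $r_k$, beginning with $Z_0$, whose defects $\vartheta_k:=d_{r_k}(H_k,Z_k)$ satisfy $c_1\sum_k\vartheta_k\le\kappa$ and
\begin{equation}\label{eq:incr}
  \abs{Z_{k+1}-Z_k}_{r_{k+1}}+\abs{DZ_{k+1}-DZ_k}_{r_{k+1}}\le c_1\vartheta_k .
\end{equation}
\end{proposition}

\begin{proof}
Put $\vartheta_{-1}:=0$. We construct the tori inductively, together with the inequality
\begin{equation}\label{eq:rec}
  \vartheta_k\le\tfrac12\vartheta_{k-1}+c_2b_k .
\end{equation}
For $k=0$ this is \eqref{eq:switch}, because $d_{r_0}(H_{-1},Z_0)=0$. Suppose that $Z_0,\dots,Z_k$ have been found, with \eqref{eq:rec} valid up to the index $k$ and \eqref{eq:incr} up to $k-1$. Adding the inequalities \eqref{eq:rec} and using \eqref{eq:bsum}, we obtain
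\begin{equation}\label{eq:partial}
  c_1(\vartheta_0+\dots+\vartheta_k)\le2c_1c_2\beta=\kappa .
\end{equation}
In particular $\vartheta_k\le\kappa$, and $\abs{DZ_k-DZ_0}_{r_k}\le\kappa$ by \eqref{eq:incr}. Moreover $10r_{k+1}\le2r_k$, and \eqref{eq:gk} gives
\[
  \abs{(H_k)_{yy}-C}_{2r_k}\le c_2(b_0+\dots+b_k)\le\kappa .
\]
So Lemma~\ref{lem:step} applies to $G=H_k$, $Z=Z_k$ and $r=r_{k+1}$. It provides $Z_{k+1}$ with \eqref{eq:incr} and $d_{r_{k+1}}(H_k,Z_{k+1})\le\frac12\vartheta_k$. By \eqref{eq:incr} and \eqref{eq:partial} we still have $\abs{DZ_{k+1}-DZ_0}_{r_{k+1}}\le\kappa$, so \eqref{eq:switch} gives \eqref{eq:rec} for $k+1$. This completes the induction, and \eqref{eq:partial} holds for all $k$.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:iter}, the maps $Z_k$ and their Jacobians converge uniformly on $\R^n$. The limit $Z=(X,Y)$ is of class $C^1$, $Z-Z_0$ is periodic, $DX^TDY$ is symmetric, and $\norm{DX-E}\le\frac12$. By the contraction principle and the inverse function theorem, $X$ is a $C^1$ diffeomorphism of $\R^n$.

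The $h_k$ converge uniformly to $h$ by Lemma~\ref{lem:jackson}. Their gradients converge uniformly by \eqref{eq:gk} and \eqref{eq:bsum}, necessarily to $\nabla h$. Both errors of $Z_k$ with respect to $H_k$ are bounded by $\vartheta_k$, which tends to zero. Hence $Z$ satisfies the two equations \eqref{eq:two}.

\emph{Solutions.} We differentiate the first equation in \eqref{eq:two}, insert the second, and use the symmetry of $DX^TDY$:
\[
  0=DX^T(H_x\circ Z)+DY^TDX\,\omega=DX^T\bigl(H_x\circ Z+\partial_\omega Y\bigr).
\]
Thus $\partial_\omega Y=-H_x\circ Z$. Together with $\partial_\omega X=H_y\circ Z$ this proves (1).

\emph{The torus.} The $C^1$ map $\Gamma:=Y\circ X^{-1}$ is periodic, because $X$ commutes with the translations by $2\pi\Z^n$. Its Jacobian is symmetric, since $DX^T(D\Gamma\circ X)DX=DX^TDY$. So $\Gamma=\nabla\Phi$ with $\Phi\in C^2(\R^n)$. The graph of $\Gamma$ is the image of $Z$, and $H$ is constant on it by \eqref{eq:two}. As $H\in C^2$, solutions of \eqref{eq:hamsys} are determined by their initial values. By (1), the graph is therefore invariant, and its orbits are the images under $Z$ of the lines $\xi_0+\R\omega$. By \eqref{eq:dioph} and Kronecker's theorem these lines are dense modulo $2\pi$. This proves (2).
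\end{proof}

\begin{remark}\label{rem:Cn}
The construction also shows that $\Phi\in C^{n+1}$, a result of \cite{PauluschCn}. As there and in \cite{Salamon04,Bounemoura20}, the reason is that a change of parameter does not move the graph. Let $\Gamma_k:=Y_k\circ X_k^{-1}$ on $\R^n$, and let $r=r_{k+1}$ and $\eta$ belong to the step from $Z_k$ to $Z_{k+1}$. By \eqref{eq:new},
\[
  \Gamma_{k+1}-\Gamma_k=\eta\circ X_k^{-1}.
\]
For $x\in S(r)$, the map $\xi\mapsto x+\xi-X_k(\xi)$ sends the closed strip $\{\abs{\im\xi}\le2r\}$ into itself by \eqref{eq:im}, and it contracts by the factor $\frac12$. Its iterates, started at $x$, are analytic in $x$ and converge uniformly. So $X_k^{-1}$ extends to an analytic map from $S(r)$ to $S(4r)$, and \eqref{eq:sizes} gives $\abs{\eta\circ X_k^{-1}}_r\le c\vartheta_kr^n$. By Cauchy's estimate, all derivatives of $\Gamma_{k+1}-\Gamma_k$ up to order $n$ are bounded by $c\vartheta_k$ on $\R^n$. Hence the $\Gamma_k$ converge in $C^n$, and $\Gamma_k\circ X_k=Y_k$ shows that their limit is $\nabla\Phi$.
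\end{remark}

\end{document}
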